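\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title{A spectral characterization of the bilinear forms graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bilinear forms graph $H_q(D,e)$ has the $D\times e$ matrices over $\F$ as
vertices, two of them being adjacent when their difference has rank one. Metsch
proved that for $D\geq 3$ and $e\geq D+4$ it is the only distance-regular graph
with its intersection array, or equivalently with its spectrum. Can the assumption
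of distance-regularity be dropped? We show that it can when $e$ is large: for
every prime power $q$ and every $D\geq 3$, the graph $H_q(D,e)$ is determined by
its spectrum for all but finitely many $e$. The corresponding statement is false
for $D=2$, and it is false for the Johnson and Grassmann graphs. The proof counts
geodesics to show that a cospectral graph has the structure of $H_q(D,e)$ at almost
all vertices. A correction argument then shows that there are no exceptional
vertices.

\medskip\noindent
{\small Keywords: Bilinear forms graphs, Distance-regular graphs, Cospectral
graphs, Nets.}\\
{\small AMS subject classification: 05C50, 05E30, 51E14}
\end{abstract}

\section{Introduction}

The {\it spectrum} of a finite simple graph $\G$ is the multiset of eigenvalues of
its adjacency matrix $A$. Graphs with equal spectra are {\it cospectral}, and $\G$
is {\it determined by its spectrum} if every graph cospectral with $\G$ is
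isomorphic to it. We write $\partial(x,y)$ for the distance between $x$ and $y$. A
{\it geodesic} is a shortest path, and $g(x,y)$ is the number of geodesics from $x$
to $y$. A connected graph is {\it distance-regular} if there are numbers $b_i,c_i$
such that, whenever $\partial(x,y)=i$, the vertex $y$ has $b_i$ neighbours at
distance $i+1$ from $x$ and $c_i$ neighbours at distance $i-1$ from $x$. These
numbers form the {\it intersection array}. General references are \cite{BCN,DKT}.

Let $q$ be a prime power and let $e\geq D\geq 2$. Put
\[
Q=q^e,\qquad [i]=\frac{q^i-1}{q-1},\qquad m=[D],\qquad v=Q^D.
\]
The {\it bilinear forms graph} $H_q(D,e)$ has the $D\times e$ matrices over $\F$ as
vertices, two of them being adjacent if their difference has rank one. It is
distance-regular of order $v$ and diameter $D$, with $b_i=(m-[i])(Q-q^i)$ and
$c_i=q^{i-1}[i]$. Its eigenvalues are $[i]Q-m$ for $0\leq i\leq D$, and the
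multiplicity $n_i$ of $[i]Q-m$ is the number of matrices of rank $D-i$; see
\cite[Section 9.5]{BCN}.

For a distance-regular graph, the spectrum and the intersection array determine
each other. A cospectral graph, however, need not be distance-regular. By the
spectral excess theorem of Fiol and Garriga \cite{FG}, it is distance-regular
exactly when it has the right number of pairs of vertices at the extremal distance,
and this number cannot in general be read from the spectrum. Deciding which
distance-regular graphs are determined by their spectra is a long-standing problem;
see \cite{vH02,vH03,DKT}. The Odd graphs and the folded cubes of odd dimension are
so determined \cite{HL}. In contrast, van Dam, Haemers, Koolen and Spence
\cite{DHKS} showed that the Johnson and Grassmann graphs of diameter at least three
have cospectral mates that are not distance-regular. Bang, van Dam and Koolen
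\cite{BDK} proved that the Hamming graph $H(3,s)$ is determined by its spectrum for
$s\geq 36$. They also found the local structure of the graphs cospectral with
$H(D,s)$ for large $s$.

The bilinear forms graphs are the $q$-analogues of the Hamming graphs. Using
Sprague's theorem on geometries whose planes are nets \cite{S}, Huang \cite{Hu} and
Cuypers \cite{C} characterized them among distance-regular graphs under additional
conditions. Metsch \cite{M} showed that for $D\geq 3$ the intersection array
suffices if $e\geq D+3$ and $q\geq 3$, or if $e\geq D+4$ and $q=2$. Gavrilyuk and
Koolen \cite{GK} added the case $e=D$, $q=2$. All these characterizations assume
distance-regularity, and they leave the following question.

\begin{question}\label{q1}
Is the bilinear forms graph of diameter $D\geq 3$ determined by its spectrum?
\end{question}

To our knowledge this was open for every $q$ and every $D\geq 3$. We show that for
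all such $q$ and $D$ the answer is yes as soon as $e$ is sufficiently large; see
Theorem \ref{main}. The proof uses compactness and gives no explicit threshold, so
Question \ref{q1} remains open for small $e$.

In Section 2 we find a system of lines in a cospectral graph $\G$. In Section 3 we
show that almost every pair of intersecting lines lies in an approximate net. In
Sections 4 and 5 we compare the geodesics produced by these nets with the number
that the spectrum allows. The counts agree, and this leads to matrix coordinates on
almost all of $\G$. Up to that point a small part of $\G$ could be arbitrary. In
Section 6 we show that coordinates failing at $n>0$ vertices can always be replaced
by coordinates failing at fewer than $n$ vertices.

\section{Spectral identities and lines}

In this section, we fix our conventions and collect the exact consequences of the
spectrum. Fix $q$ and $D\geq 3$. We consider a sequence of graphs $\G$, cospectral
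with $H=H_q(D,e)$, along which $e\to\infty$. All assertions are meant for large $e$,
and implied constants do not depend on $e$. Regularity and connectedness of a regular
graph are determined by the spectrum, so $\G$ is connected of valency $m(Q-1)$. Put
\[
B=A+mI,\qquad C=B^2-QB.
\]
The eigenvalues of $B$ are $[i]Q$, with multiplicities
\begin{equation}\label{mult}
n_i=O(Q^{D-i}),\qquad n_2=\Big(\frac{m(m-1)}{q(q+1)}+o(1)\Big)Q^{D-2}.
\end{equation}

Let $\gamma_j=c_1c_2\cdots c_j=\prod_{i<j}([j]-[i])$. This is the number of ordered
bases of the projective space $PG(j-1,q)$. The first part of the next lemma is the
projection inequality behind the spectral excess theorem, written in terms of
numbers of geodesics as in Omidi \cite{O}. The second part comes from the Hoffman
polynomial \cite{Ho}.

\begin{lemma}\label{excess}
\begin{itemize}
\item[\rm(i)] For $1\leq j\leq D$ we have
$\sum_{\partial(x,y)=j}g(x,y)^2\leq \gamma_j\,v\,b_0b_1\cdots b_{j-1}$.
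\item[\rm(ii)] The diameter of $\G$ is at most $D$, and $g(x,y)=\gamma_D$ whenever
$\partial(x,y)=D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_j$ be the polynomial of degree $j$ that expresses the distance-$j$ matrix of
$H$ in its adjacency matrix. Its leading coefficient is $1/\gamma_j$, so
$p_j(A)_{xy}=g(x,y)/\gamma_j$ if $\partial(x,y)=j$. By cospectrality,
$\tr p_j(A)^2=vb_0\cdots b_{j-1}/\gamma_j$, which gives (i). Part (ii) follows from
$\prod_{i<D}(B-[i]QI)=\gamma_DJ$.
\end{proof}

A {\it line} is a maximal clique with at least $Q/2$ vertices, and vertices are also
called {\it points}. We find the lines by the argument of Bose and Laskar \cite{BL};
compare \cite{BDK}.

\begin{lemma}\label{lines}
Every edge lies on exactly one line, every point lies on $m$ lines, and every line
has $Q$ points. Non-adjacent points have at most $m^2$ common neighbours, and
adjacent points have $O(1)$ common neighbours off their line.
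\end{lemma}

\begin{proof}
The matrix $C$ is positive semidefinite with constant diagonal $m(m-1)$, so
$|C_{xy}|\leq m^2$. Hence non-adjacent points have at most $m^2$ common neighbours,
and adjacent points have $Q+O(1)$. In particular, a point with more than $m^2$
neighbours in a maximal clique belongs to it.

Let $y_1,\ldots,y_r$ be a maximal coclique in the neighbourhood $\G(x)$ of a point
$x$. The closed neighbourhoods of the $y_i$ in $\G(x)$ cover $\G(x)$, have size
$Q+O(1)$, and meet pairwise in $O(1)$ points. So $r=m$. Let $Y_i$ consist of the
points lying only in the $i$-th of these neighbourhoods. Then $|Y_i|=Q+O(1)$, and
$Y_i$ is a clique because $\G(x)$ has no coclique of size $m+1$. Extend
$Y_i\cup\{x\}$ to a line. Every point of $\G(x)$ has more than $m^2$ neighbours in
some $Y_i$, and every line through $x$ has more than $m^2$ points in some $Y_i$.
Thus these $m$ lines cover $\G(x)$ and are all the lines through $x$. They have size
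$Q+O(1)$. No edge is on two lines, since its ends would have $2Q-O(1)$ common
neighbours.

Let $N$ be the line--point incidence matrix, so that $B=N^tN$. The characteristic
vector ${\bf 1}_a$ of a line $a$ lies in the range of $B$, and therefore
\[
\prod_{i=1}^{D-1}(B-[i]QI)\,{\bf 1}_a=\frac{\gamma_D}{m}\cdot\frac{|a|}{Q}\,{\bf 1}.
\]
The left side is integral. Hence $Q$ divides $\gamma_D(|a|-Q)=O(1)$, and $|a|=Q$.
\end{proof}

We write $xy$ both for an edge and for its line. Two lines {\it meet} if they are
distinct and have a common point. The adjacency matrix of this relation is
\[
L=NN^t-QI.
\]
It has order $mQ^{D-1}$ and row sums $(m-1)Q$. Its eigenvalues other than $-Q$ are
$([i]-1)Q$, with multiplicity $n_i$, for $1\leq i\leq D$. The first two of these are
$0$ and $qQ$. Also $C=N^tLN$. So $C$ is non-negative, and $C_{xz}>0$ exactly when
$\partial(x,z)\leq 2$.

A {\it triangle} consists of three mutually adjacent points not on a line. An
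{\it $r$-path} is a walk of length $r$ in which consecutive edges lie on different
lines, and a {\it corner} is a $2$-path. There are $\Theta(vQ^r)$ $r$-paths.

A part of a finite family is {\it negligible} if its proportion tends to zero, and
{\it almost all} means all outside a negligible part. We often use the following
observation.
\begin{quote}
Suppose that every member of a family $Y$ is related to $O(|X|/|Y|)$ members of a
family $X$. If $Y_0\subseteq Y$ is negligible, then so is the set of members of $X$
related to some member of $Y_0$.
\end{quote}
This applies to passing from a path to a subpath. By Lemma \ref{lines} it also
applies to passing from one edge of a triangle to another, and to replacing an inner
vertex of a geodesic. Accordingly, we call an object {\it typical} if it, and the
boundedly many objects derived from it in such ways during a proof, satisfy the
statements already proved for almost all objects. Almost all objects are typical.

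\section{Nets}

In this section, we show that almost every two meeting lines lie in an approximate
net of degree $q+1$. For strongly regular graphs the analogous conclusion goes back
to Neumaier \cite{N}. Here we use a limit argument in the spirit of \cite{Lo}. Put
$F=L^2+QL$, and for a line $a$ let
\[
\cL_a=\{c: F_{ac}\geq Q\}.
\]
The matrix $F$ is symmetric and non-negative, with entries $O(Q)$ and row sums
$O(Q^2)$. In particular $|\cL_a|=O(Q)$.

\begin{lemma}\label{multipartite}
\begin{itemize}
\item[\rm(i)] For almost all pairs $b,c$ of meeting lines, there are $\Theta(Q)$
lines $a$ with $b,c\in\cL_a$.
\item[\rm(ii)] For almost all lines $a$, the graph induced by $L$ on $\cL_a$
becomes, after $o(Q^2)$ changes of adjacency, a disjoint union of isolated vertices
and complete $(q+1)$-partite graphs with classes of size $Q+o(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $P=L(L+QI)(L-qQI)$ is positive semidefinite, with diagonal entries
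$O(Q^2)$. By \eqref{mult}, $\tr P=O(Q^D)$. So almost all lines $a$ satisfy
$P_{aa}\leq Q^{3/2}$; call these {\it ordinary}. If $a$ is ordinary, then
$P_{ac}=O(Q^{7/4})$ for every line $c$.

Let $a$ be ordinary, with unit vector $e_a$. Put $\alpha=N^tLe_a$ and
$f=N\alpha=Fe_a$. These are non-negative integral vectors, and
\begin{equation}\label{Lf}
Lf=qQf+o(Q^2)
\end{equation}
entrywise. Choose a polynomial $h$ with $(t+1)h(t)=1$ for $t=[i]-1$, $1\leq i\leq D$.
Then $N^t=Q^{-1}N^th(L/Q)(L+QI)$, and hence, entrywise,
\[
N^tf-(q+1)Q\alpha=N^tL(L-qQI)e_a=Q^{-1}N^th(L/Q)Pe_a=o(Q).
\]
A line $c\notin\cL_a$ has $f_c<Q$, so it contains a point $y$ with $\alpha_y=0$. Thus
\begin{equation}\label{gap}
f_c\leq (N^tf)_y=o(Q)\qquad (c\notin\cL_a).
\end{equation}
If $b,c$ are ordinary and meet, then \eqref{Lf} gives
$(F^2)_{bc}=q(q+1)Q^2F_{bc}+o(Q^3)\geq Q^3$. By \eqref{gap}, the lines outside
$\cL_b\cap\cL_c$ contribute $o(Q^3)$ to this entry. Each other line contributes
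$O(Q^2)$, and (i) follows.

\begin{claim}\label{cl1}
Every sequence of ordinary lines $a$ has a subsequence along which the graph on
$\cL_a$ agrees, up to $o(Q^2)$ adjacencies, with a blow-up of a fixed finite graph
with loops allowed. The $i$-th vertex is replaced by $(s_i+o(1))Q$ lines, where
$s_i>0$. The adjacency matrix $M$ of this graph has distinct rows, and every non-zero
eigenvalue of $M\Sigma$, where $\Sigma=\operatorname{diag}(s_i)$, is $q$ or $-1$.
\end{claim}

Let $W$ be the principal submatrix of $L$ on $\cL_a$. By \eqref{Lf} and \eqref{gap},
a line outside $\cL_a$ meets $o(Q)$ lines of $\cL_a$. The block of $L$ between $\cL_a$
and its complement thus has row sums $O(Q)$ and column sums $o(Q)$, so its norm is
$o(Q)$. Hence every eigenvalue of $W$ is within $o(Q)$ of an eigenvalue of $L$.
Moreover $Wf\leq(q+o(1))Qf$ on $\cL_a$. So every eigenvalue of $W$ is within $o(Q)$
of $qQ$, $0$ or $-Q$. Since $L^2/Q-(L^2)^{1/2}$ is positive semidefinite, the
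diagonal of $(L^2)^{1/2}$ is bounded. Therefore the absolute values of the
eigenvalues of $W$ sum to $O(Q)$. It follows that only $O(1)$ eigenvalues
$\theta_1,\ldots,\theta_k$ are near $qQ$ or $-Q$, and that the squares of the others
sum to $o(Q^2)$.

Take orthonormal eigenvectors $\phi_1,\ldots,\phi_k$ for the $\theta_j$, and put
$z_c=\sqrt{Q}\,(\phi_j(c))_j$. These vectors are bounded, because
$\phi_j=W\phi_j/\theta_j$. Pass to a subsequence on which $k$ is constant,
$\operatorname{diag}(\theta_j/Q)$ tends to a matrix $\Lambda$, and the measure giving
mass $1/Q$ to each $z_c$ tends weakly to a measure $\nu$. Then $\int zz^t\,d\nu=I$, and
\[
\sum_{b,c}(W_{bc}-z_b^t\Lambda z_c)^2=o(Q^2).
\]
So the non-degenerate form $z^t\Lambda z'$ takes only the values $0$ and $1$ on the
support of $\nu$. As this support spans $\mathbb{R}^k$, it is finite. Its Gram matrix
$M$ and its masses $s_i$ prove the claim.

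Now restrict $M$ and $\Sigma$ to a connected component, on $r$ vertices, with
$M\neq 0$. By the Perron--Frobenius theorem $q$ is a simple eigenvalue, so $M=uu^t-R$
with $u>0$ and $R$ positive semidefinite. Suppose that $M_{ij}=0$ with $i\neq j$. Then
$R_{ij}=u_iu_j$, while $R_{ii}\leq u_i^2$ and $R_{jj}\leq u_j^2$. This is equality in
the Cauchy--Schwarz inequality, so rows $i$ and $j$ of $M$ are proportional and hence
equal, a contradiction. Thus the component is complete and has at most one loop. In
particular $M$ is non-singular. So $M\Sigma$ has the eigenvalue $-1$ with multiplicity
$r-1$, and $M+\Sigma^{-1}$ has rank one. There are two cases.
\begin{itemize}
\item If $r\geq 3$, then $M+\Sigma^{-1}=J$. So there is no loop, all $s_i=1$, and
$r=q+1$.
\item If $r\leq 2$, then $\tr M\Sigma\geq q-1$. So there is a looped vertex of mass at
least $q-1$. The total mass is at least the spectral radius $q$.
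\end{itemize}
In both cases, all but $o(Q^2)$ meeting pairs $b,c$ in $\cL_a$ have
$(L^2)_{bc}\geq(q-1-o(1))Q$. By (i), this holds for almost all meeting pairs in $\G$.
But $\tr P=O(Q^D)$ shows that the mean of $(L^2)_{bc}$ over meeting pairs is
\[
\tr L^3/\tr L^2=(q-1)Q+O(1).
\]
Hence the meeting pairs with $(L^2)_{bc}\geq(q-\frac12)Q$ are negligible, and almost
every $\cL_a$ contains $o(Q^2)$ of them. A looped vertex would give $\Theta(Q^2)$ such
pairs. This proves (ii).
\end{proof}

We call the multipartite components in Lemma \ref{multipartite}(ii) {\it nets}, and
count them once for each $a$. Every meeting pair lies in $O(Q)$ nets, and almost every
meeting pair lies in different classes of $\Theta(Q)$ nets. So a property holds for
almost all meeting pairs of $\G$ if and only if it holds for almost all meeting pairs
in almost all nets. The same is true of corners, and of meeting pairs with a marked
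point. The next lemma records what we need without reference to a particular net.

\begin{lemma}\label{net}
To any two lines $b,c$ meeting at a point $y$ one can assign a set $\langle b,c\rangle$
of lines through $y$, called a block, and to any edge $xy$ a map $\tau_{xy}$ from the
lines through $x$ to the lines through $y$, so that the following hold.
\begin{itemize}
\item[\rm(i)] At almost every point, the blocks have size $q+1$, and
$\langle b,c\rangle$ is the only block containing $b$ and $c$.
\item[\rm(ii)] For almost every edge $xy$, the map $\tau_{xy}$ is a bijection with
inverse $\tau_{yx}$. It fixes the line $xy$ and sends the blocks containing $xy$ to
blocks. For a line $a\neq xy$ through $x$, the lines through $y$ that meet $a$ are the
$q$ lines $\tau_{xy}(d)$ with $d\in\langle xy,a\rangle\setminus\{a\}$.
\item[\rm(iii)] For almost all triples $x,y,z$ on a line,
$\tau_{yz}\tau_{xy}=\tau_{xz}$.
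\item[\rm(iv)] For almost every corner $x,y,z$ we have $\partial(x,z)=2$. For
$d,d'\in\langle yx,yz\rangle$, the lines $\tau_{yx}(d)$ and $\tau_{yz}(d')$ meet if and
only if $d\neq d'$. These $q(q+1)$ intersections are all the common neighbours of $x$
and $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be a net, and let $t(y)$ be the number of its lines through $y$. Then
$\sum t(y)=(q+1+o(1))Q^2$ and $\sum t(y)(t(y)-1)=(q(q+1)+o(1))Q^2$. Only $o(Q^2)$
points lie on two lines of one class. So all but $o(Q^2)$ points with $t(y)>0$ lie on
exactly one line of each class. There are $\Theta(Q^4)$ corners $x,y,z$ in $K$, and
only $O(Q^2)$ of them have $x$ and $z$ on two prescribed lines. Hence for almost all
these corners, a line of $K$ through $x$ meets a line of $K$ through $z$ exactly when
their classes differ. Corners with adjacent ends are negligible by Lemma \ref{lines}.
Thus $C_{xz}\geq q(q+1)$ for almost all corners.

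The number of corners in $\G$ is $\kappa=(m(m-1)+o(1))Q^{D+2}$, and \eqref{mult} gives
\begin{equation}\label{traces}
\tr C^2=(q(q+1)+o(1))\kappa,\qquad \tr C^2B=(q(q+1)^2+o(1))Q\kappa.
\end{equation}
The sum of $C_{xz}$ over all corners is at most $\tr C^2$. Therefore $C_{xz}=q(q+1)$
for almost all corners.

For such a corner in $K$, the lines of $K$ through $x$ or $z$ can be recognized in $\G$
as those containing a common neighbour of $x$ and $z$. The disjoint pairs among them
are the pairs in one class. So the corner alone determines the line of $K$ through $z$
in the class of $yx$. It also determines the common neighbour $y^*$ for which $xy^*$ is
in the class of $yz$ and $zy^*$ is in the class of $yx$. Through the corner $y,x,y^*$
it then determines the set of lines of $K$ through $y$.

For lines $b,c$ meeting at $y$, let $\langle b,c\rangle$ be the set obtained most often
in this way as $x$ and $z$ run over $b$ and $c$. For fixed $z\in c$, let $\tau_{yz}(b)$
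be the line obtained most often as $x$ runs over $b$, and put $\tau_{yz}(c)=c$. Ties
and undefined cases are settled arbitrarily. Then, almost everywhere in almost every
net $K$, the block spanned by two lines of $K$ consists of the lines of $K$ through
their common point, and $\tau$ preserves the classes of $K$. This gives all the
assertions except the last one in (ii). That one follows from (iv), applied to a corner
$x',x,y$ with $x'\in a$.
\end{proof}

\section{Small cliques}

In this section, we apply Lemma \ref{excess} at distance three and obtain a second
family of maximal cliques. Part (i) of the next lemma is a form of the diagonal axiom
for partial linear spaces; see \cite{GK}.

\begin{lemma}\label{three}
\begin{itemize}
\item[\rm(i)] For almost every edge $zy$, every triangle $z,y,y'$ and every line
$\ell\notin\langle zy,zy'\rangle$ through $z$, the points $y$ and $y'$ have the same
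neighbours on $\ell$.
\item[\rm(ii)] At almost every point, the $m$ lines and the blocks are the points and
lines of a projective space. For almost every edge $zw$, the map $\tau_{zw}$ sends each
projective plane containing $zw$ to a projective plane.
\end{itemize}
\end{lemma}

\begin{proof}
For a corner $x,y,z$ put $\beta=\tau_{yz}\langle yx,yz\rangle$, and consider the walks
$x,y,z,w$ that extend it. The sum of $C_{xw}$ over all these walks is at most
$\tr C^2B$. For almost all walks with $zw\in\beta$, the points $x$ and $w$ lie in a
common net and $C_{xw}\geq q(q+1)$. By \eqref{traces}, these walks account for the trace
up to $o(Q\kappa)$. So $C_{xw}=0$ for almost all other walks. Up to negligible sets, the
geodesics of length three are thus the walks with $zw\notin\beta$, and their number is
$(1+o(1))vb_0b_1b_2$. By Lemma \ref{excess}(i), the mean of $g(x,w)$ over these
geodesics is at most $\gamma_3+o(1)$.

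Let $x,y,z,w$ be a typical geodesic and put $\ell=zw$. Each common neighbour of $x$ and
$z$ has $q-1$ neighbours on $\ell\setminus\{z\}$. Suppose that two common neighbours
$y_1,y_2$, on different lines through $x$, share such a neighbour $z'$. Then $z,y_1,z'$
and $z,z',y_2$ are triangles, and $y_1,x,y_2$ is a corner. So the edge $zy_1$ determines
$x$ and $y$ up to $O(1)$ choices. This accounts for only $O(vQ^2)$ geodesics, which we
exclude. Taking one common neighbour on each of the $q+1$ relevant lines through $x$, we
find at least
\begin{equation}\label{qsquare}
1+(q+1)(q-1)=q^2
\end{equation}
points on $\ell$ at distance two from $x$. Each has $q(q+1)$ common neighbours with $x$.

Every $b\in\beta$ contains a common neighbour $y_b$ of $x$ and $z$. By Lemma
\ref{net}(iv), every line of $\tau_{zw}\langle\ell,b\rangle$ contains a common neighbour
of $y_b$ and $w$. Hence each of the $q^2+q+1$ lines in
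\[
U=\bigcup_{b\in\beta}\tau_{zw}\langle\ell,b\rangle
\]
is the last line of a geodesic from $x$ to $w$, and \eqref{qsquare} applies to it. So
\[
g(x,w)\geq (q^2+q+1)\,q^2\,q(q+1)=\gamma_3.
\]
In view of the mean, equality holds for almost all geodesics.

In the case of equality, \eqref{qsquare} counts all points of $\ell$ at distance two from
$x$, whichever common neighbours are chosen. So two common neighbours on the same line
through $x$ have the same neighbours on $\ell$. Given $z,y,y'$ and $\ell$ as in (i),
choose typical points $x\in yy'$ and $w\in\ell$. Then $\beta=\langle zy,zy'\rangle$, and
(i) follows.

Equality also shows that $U$ is the set of last lines of all geodesics from $x$ to $w$.
Any member of $U$ can therefore play the role of $\ell$. So $U$ contains the block spanned
by any two of its members, and it is a projective plane. For a typical edge $zw$, every
block $\beta=\langle b,b'\rangle$ at $z$ not containing $\ell$ occurs in this way: choose
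typical points $y\in b$ and $x\in\tau_{zy}(b')$. Consequently any three lines through a
typical point $w$ lie in a projective plane, and both parts of (ii) follow.
\end{proof}

We use the following classical fact; see \cite{Le}. Suppose that a finite linear space has
a family of at least two subspaces, each an affine plane of order $q$, with any three
non-collinear points in exactly one of them. If parallelism is transitive, then the space
is an affine space over $\F$, with its usual lines and planes.

\begin{lemma}\label{small}
Almost every edge lies in exactly one maximal clique $\cA$ that is not a line, and $\cA$
has the structure of the affine space $AG(D,q)$. Its affine lines through a point $z$ are
its intersections with the $m$ lines through $z$. Its affine planes through $z$ correspond
to the blocks at $z$. For $z,y\in\cA$, the map $\tau_{zy}$ is given by parallelism in $\cA$.
\end{lemma}

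\begin{proof}
Let $zy$ be a typical edge. For neighbours $s,t$ of $z$, write $s\approx t$ if $z,s,t$ is a
triangle, and consider the component of $y$ in this graph. By Lemma \ref{net}(ii), $s$ is
related to $q-1$ points on each line through $z$ other than $zs$.

Let $s_1\approx s\approx s_2$ with $zs_1\neq zs_2$. We show that $s_1\approx s_2$. If the
three lines $zs_1,zs,zs_2$ are not in a block, this is Lemma \ref{three}(i). Otherwise take
$t\approx s$ with $zt$ outside their block. The first case gives $s_1\approx t\approx s_2$,
and then $s_1\approx s_2$. Next, an induced path $s_0,s_1,s_2,s_3$ would have to alternate
between two lines. A point $t\approx s_1$ on a third line would be related to all four
points, forcing $s_0\approx s_3$. So there is no such path, and the component is complete
$m$-partite with classes of size $q-1$. Together with $z$ it forms a clique $\cA$ of size
$q^D$, which contains every clique through $z$ and $y$ that is not inside a line. Hence each
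edge of $\cA$ leads to the same clique, and each line meets $\cA$ in $0$ or $q$ points.

For a subspace $U$ of the projective space at $z\in\cA$, let $\cA(z,U)$ be the set of points
of $\cA$ on the lines of $U$. By Lemma \ref{net}(ii), it is a subspace of the linear space
$\cA$. If $U$ is a block, it has $q^2$ points, so it is an affine plane. If $U$ is a
projective plane, we call it a {\it solid}. In both cases
\[
\cA(z,U)=\cA(s,\tau_{zs}U)\qquad\text{for all } s\in\cA(z,U)\setminus\{z\}.
\]
For a block this follows from Lemma \ref{net}(ii). For a solid it follows by taking the union
of the planes through $zs$, and $\tau_{zs}U$ is a projective plane by Lemma \ref{three}(ii).
Thus any three non-collinear points of $\cA$ lie in exactly one plane. Moreover, two planes
of a solid that share a point share a line.

Suppose that the affine lines $a'$ and $a''$ are parallel to $a$, and that the three are not
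coplanar. They lie in a solid. For $s\in a''$, the planes spanned by $s,a$ and by $s,a'$
share a line $d$. If $d$ met $a$ or $a'$, then $s$ would lie in the plane of $a$ and $a'$. So
$d=a''$, and $a''$ is parallel to $a'$. Hence $\cA$ is $AG(D,q)$. Finally, for $a\neq zy$ the
line $\tau_{zy}(a)$ is coplanar with $a$ and does not meet it, by Lemma \ref{net}(ii).
\end{proof}

We call the cliques with the properties in Lemma \ref{small} {\it small cliques}.

\section{Coordinates}

In this section, we apply Lemma \ref{excess} at distance $D$ and construct coordinates on
almost all of $\G$. Put $E=\F^D$. A {\it frame} at $x$ is a collineation from the projective
space $PG(E)$ to the projective space of lines through $x$. It assigns a {\it direction} to
each of these lines, and we name a direction by any vector spanning it. By Lemma \ref{small},
the map $\tau_{xy}$ carries frames to frames along a typical edge, and
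$\tau_{yz}\tau_{xy}=\tau_{xz}$ for every triangle on such an edge. Given a frame at the start
of a typical path, we carry it along the path and obtain a direction for each step.

\begin{lemma}\label{unique}
For almost all pairs $x,w$ and every frame at $x$, taking directions is a bijection from the
geodesics between $x$ and $w$ to the ordered bases of $PG(E)$. All these geodesics induce the
same frame at $w$. Replacing two consecutive directions by another basis of their span changes
only the vertex between these two steps.
\end{lemma}

\begin{proof}
First consider a typical corner $x,y,z$. Let $y_1,y_2$ be common neighbours of $x$ and $z$ on
one line through $x$. Then $y_1,y_2,z$ is a triangle. So the collinear triple $x,y_1,y_2$
determines the corner up to $O(1)$ choices, and we may assume that it is typical. By Lemma
\ref{net}(iii),
\[
\tau_{y_2z}\tau_{xy_2}=\tau_{y_2z}\tau_{y_1y_2}\tau_{xy_1}=\tau_{y_1z}\tau_{xy_1}.
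\]
The same holds if $y_1,y_2$ are on one line through $z$. Since $q+1\geq 3$, these two kinds of
steps connect all the common neighbours listed in Lemma \ref{net}(iv). So all corners from $x$
to $z$ induce the same frame at $z$. By that lemma, their pairs of directions are all the
ordered bases of one projective line.

A ball of radius $D-1$ has $O(Q^{D-1})$ points. By Lemma \ref{excess}(ii), almost all pairs
$x,w$ are therefore at distance $D$ and are joined by exactly $\gamma_D$ geodesics. These
geodesics form a positive proportion of all $D$-paths, so for almost all pairs they are all
typical. In such a geodesic, any two consecutive directions can be replaced by any other basis
of their span, without changing the frame at $w$. These replacements act transitively on the
ordered bases of a projective space.

The directions of the geodesic are independent. Indeed, consider the first direction that lies
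in the span of the earlier ones. We could make the preceding direction equal to it, and two
consecutive edges would then lie on one line. Thus all $\gamma_D$ ordered bases occur, and each
occurs exactly once.
\end{proof}

The next lemma is a finite version of Weil's construction of a group from a generically defined
group law \cite{W}.

\begin{lemma}\label{group}
Let $S$ be a set of size $n\to\infty$, with an action of $\F^*$ and a binary operation $\oplus$.
Suppose that the laws
\[
u\oplus t=t\oplus u,\qquad (u\oplus t)\oplus s=u\oplus(t\oplus s),\qquad
\lambda(u\oplus t)=\lambda u\oplus\lambda t
\]
hold for all $\lambda$ and almost all $u,t,s$. Suppose also that $(u,t)\mapsto(u\oplus t,t)$ is
injective outside a negligible set. Then there are an abelian group $G$ of order $(1+o(1))n$, on
which $\F^*$ acts by automorphisms, and an injection $\iota$ of almost all of $S$ into $G$, such
that $\iota(u\oplus t)=\iota(u)+\iota(t)$ and $\iota(\lambda u)=\lambda\iota(u)$ for almost all
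$u,t$.
\end{lemma}

\begin{proof}
After deleting $o(n^2)$ cells, no row or column of the table of $\oplus$ has a repeated entry.
Extend the row of $u$ to a permutation $\rho_u$ of $S$. Write $h\simeq h'$ if the permutations
$h,h'$ differ at $o(n)$ elements. There is an $\F^*$-invariant set $S_0$, containing almost all
of $S$, on which the following hold uniformly. For $u\neq u'$, the permutations $\rho_u$ and
$\rho_{u'}$ agree at only $o(n)$ elements. Next,
$\lambda\rho_u\lambda^{-1}\simeq\rho_{\lambda u}$. Finally, $h=\rho_u$ satisfies
\begin{equation}\label{chunk}
t,h(t)\in S_0\quad\text{and}\quad h\rho_t\simeq\rho_{h(t)}\qquad\text{for almost all }t.
\end{equation}
Property \eqref{chunk} passes to inverses and products. So it holds uniformly for all words $h$
of length at most six in the $\rho_u^{\pm1}$, $u\in S_0$. Each such word satisfies
$h\simeq\rho_{h(t)}\rho_t^{-1}$ for almost all $t$.

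Given two such words $h,h'$, take any $t$ for which \eqref{chunk} holds for both. If
$h(t)=h'(t)$, then $h\simeq h'$. Otherwise $h$ and $h'$ agree at only $o(n)$ elements. Hence
$\simeq$ is an equivalence relation on these words, and the classes of the words of length at
most two form a group $G$. The sets of pairs $(t,h(t))$ satisfying \eqref{chunk} are disjoint for
inequivalent words, so $|G|\leq(1+o(1))n$. Let $\iota(u)$ be the class of $\rho_u$. This map is
injective on $S_0$, and it respects almost all products. Almost all pairs in $G$ commute, so $G$
is abelian. Conjugation gives the action of $\F^*$.
\end{proof}

We regard the points of $H$ as the elements of $G\otimes E=\operatorname{Hom}(E^*,G)$, where $G$
is an $\F$-space of order $Q$. The lines of $H$ with direction $\xi$ are the cosets of
$G\otimes\xi$. Given a bijection from the lines of $H$ to the lines of $\G$, call a point of $H$
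{\it matched} if its $m$ lines correspond to the $m$ lines through some point of $\G$.

\begin{proposition}\label{almost}
There is a bijection of lines under which almost all points of $H$ are matched.
\end{proposition}

\begin{proof}
Fix a typical point $x$ and a frame at $x$. Let $S$ be the set of collineations $u$ from the
affine space $E$ onto a small clique such that $u(0)=x$ and, for $\xi\neq 0$, the line through $x$
and $u(\xi)$ has direction $\xi$. For each $\xi\neq 0$, the map $u\mapsto u(\xi)$ is a bijection
from $S$ onto almost all of that line. So $|S|=(1+o(1))Q$. Let $\F^*$ act on $S$ by
$(\lambda u)(\xi)=u(\lambda\xi)$.

Let $w$ be typical and let $0\neq\varphi\in E^*$. Choose $\xi_1$ with $\varphi(\xi_1)=1$ and a basis
$\xi_2,\ldots,\xi_D$ of $\ker\varphi$. Let $\pi_\varphi(w)$ be the element $u\in S$ for which
$u(\xi_1)$ follows $x$ on the geodesic to $w$ with directions $\xi_1,\ldots,\xi_D$. By Lemma
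\ref{unique}, it does not depend on the basis of $\ker\varphi$. If $\xi_1$ is replaced by
$\xi_1+\xi_2$, the new vertex lies on the line through $u(\xi_1)$ with direction $\xi_2$, and on the
line through $x$ with direction $\xi_1+\xi_2$. By Lemma \ref{small} it is $u(\xi_1+\xi_2)$. So
$\pi_\varphi(w)$ is well defined, and $\pi_{\lambda\varphi}=\lambda\pi_\varphi$.

Let $\varphi_1,\ldots,\varphi_D$ be a basis of $E^*$ with dual basis $\xi_1,\ldots,\xi_D$. For
$I\subseteq\{1,\ldots,D\}$, follow a geodesic to $w$ that uses first the directions $\xi_i$ with
$i\in I$ and then the others, and let $w_I$ be the vertex reached after $|I|$ steps. By Lemma
\ref{unique}, this vertex depends only on $I$. Now $w_{I\cup\{i,j\}}$ is the intersection of the line
with direction $\xi_j$ at $w_{I\cup\{i\}}$ and the line with direction $\xi_i$ at $w_{I\cup\{j\}}$.
Hence the points $w_{\{i\}}$ determine $w$, and $w\mapsto(\pi_{\varphi_i}(w))_i$ is injective. As
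$|S|^D=(1+o(1))v$, its image is almost all of $S^D$.

The geodesic with directions $\xi_1,\xi_2-\xi_1,\xi_3,\ldots,\xi_D$ defines
$\pi_{\varphi_1+\varphi_2}(w)$, and it passes through $w_{\{1,2\}}$. Therefore
\[
\pi_{\varphi_1+\varphi_2}=f_{\xi_1,\xi_2}(\pi_{\varphi_1},\pi_{\varphi_2}),
\]
where the function $f_{\xi_1,\xi_2}:S^2\to S$ depends only on $\xi_1$ and $\xi_2$. If
$\xi_1,\xi_2,\xi$ are independent, then the pairs $(\xi_1,\xi_2)$ and $(\xi,\xi_2)$ are dual to a
common pair $(\varphi_1,\varphi_2)$. So $f_{\xi_1,\xi_2}$ and $f_{\xi,\xi_2}$ agree on almost all of
$S^2$. The same holds for replacing $\xi_2$ by $\xi$. Since $D\geq 3$, such replacements connect all
independent pairs. Thus there is one operation $\oplus$ on $S$ such that
\[
\pi_{\varphi+\psi}(w)=\pi_\varphi(w)\oplus\pi_\psi(w)
\]
for all independent $\varphi,\psi$ and almost all $w$. Applying this to two or three independent
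functionals, we obtain all the hypotheses of Lemma \ref{group}. Let $G$ and $\iota$ be as in that
lemma, and put $\Phi_w(\varphi)=\iota(\pi_\varphi(w))$ and $\Phi_w(0)=0$.

For almost all $w$, the map $\Phi_w$ commutes with $\F^*$ and is additive on independent pairs.
Adding an auxiliary independent functional shows that it is additive on all pairs. It follows that
$(\lambda+\mu)h=\lambda h+\mu h$ for almost all $h\in G$, and hence for all $h$, since the solutions
form a subgroup. So $G$ is an $\F$-space. Its order is a power of $q$ and equals $(1+o(1))Q$, so it
is $Q$. We have found an injection $w\mapsto\Phi_w$ into $H$, defined on a set $V'$ containing almost
all points of $\G$.

Let $w,w'\in V'$ lie on a line with direction $\xi$ at $w$. In a geodesic from $x$ to $w$ with last
direction $\xi$, we may replace $w$ by $w'$. So $\Phi_w(\varphi)=\Phi_{w'}(\varphi)$ whenever
$\varphi(\xi)=0$. Thus the points of $V'$ on a line of $\G$ are mapped into a line of $H$. Lines with
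more than $Q/2+1$ points in $V'$ go to distinct lines. Extend this assignment to a bijection. Almost
all $w\in V'$ lie only on such lines, and then $\Phi_w$ is matched.
\end{proof}

\section{The spectral characterization}

In this section, we remove the unmatched points. A {\it plane} of $H$ is a coset of $G\otimes U$,
where $U\leq E$ has dimension two. We need the following elementary properties of $H$.
\begin{itemize}
\item A plane contains every line that has two points in it, and it contains $q+1$ lines through
each of its points. Two of its lines meet if and only if their directions differ.
\item Two non-adjacent points lie in at most one plane.
\item Pairwise meeting lines are concurrent or coplanar. In the second case there are at most $q+1$
of them.
\end{itemize}
We also use the Loomis--Whitney inequality \cite{LW} in the following form. If a set of points of $H$
is covered by $t$ lines in each of $D$ independent directions, then it has at most $t^{D/(D-1)}$
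points.

\begin{proposition}\label{correct}
If a bijection of lines leaves $n$ points unmatched, where $0<n=o(v)$, then some bijection leaves
only $o(n)$ points unmatched.
\end{proposition}

\begin{proof}
Identify the two sets of lines by the given bijection, and let $L_0$ be the analogue of $L$ for $H$.
For a line $\ell$, let $\delta(\ell)$ be the proportion of its points in $H$ that are unmatched. Row
$\ell$ of $L-L_0$ has at most $2mQ\delta(\ell)$ non-zero entries. Write $\ell'\parallel\ell$ if $\ell'$
and $\ell$ are distinct coplanar lines of $H$ with the same direction, and put
\[
(T\delta)(\ell)=\delta(\ell)+Q^{-1}\sum_{\ell'\parallel\ell}\delta(\ell').
\]
Let $\eta>0$ be a small constant depending on $q$ and $D$. The constants in the terms $O(\eta)$ below
do not depend on $\eta$. Call $\ell$ {\it fair} if $(T\delta)(\ell)\leq\eta$, and {\it good} if
$(T^2\delta)(\ell)\leq\eta^2$. A good line is fair, and so are all but $\eta Q$ of its parallels. Since
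$\sum_\ell\delta(\ell)=mn/Q$, only $O(n/Q)$ lines are not good.

\begin{claim}\label{cl2}
If $\ell$ is fair and $c$ is any line, then
\[
L_{\ell c}=Q^{-1}\,|\{\ell'\parallel\ell: L_{\ell'c}=1\}|+O(\eta).
\]
Moreover, two fair lines meet in $\G$ if and only if they meet in $H$.
\end{claim}

Put $z=e_\ell-Q^{-1}\sum_{\ell'\parallel\ell}e_{\ell'}$. In $H$, a line that meets $\ell$ meets $Q-1$ of
its parallels, and any other line meets $O(1)$ of them. So $L_0z$ has entries $O(1/Q)$. The absolute
values of the entries of $(L-L_0)z$ sum to $O(\eta)Q$. The orthogonal projection $\Pi$ onto the range of
$L$ is a fixed polynomial in $L/Q$ without constant term. So $\Pi$ has entries $O(1/Q)$ and absolute row
sums $O(1)$. Hence
\[
Lz=\Pi Lz=\Pi L_0z+\Pi(L-L_0)z
\]
has entries $O(\eta)$, which is the first assertion. If $c$ is also fair, then the entry of $(L-L_0)z$ at
$c$ is $(L-L_0)_{c\ell}+O(\eta)$. So the integer $(L-L_0)_{c\ell}$ is $O(\eta)$, and it vanishes. This
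proves the claim.

Call a point of $H$ {\it rich} if it lies on at least $q^{D-1}$ good lines. Note that $q^{D-1}\geq q+2$.
A point that is not rich lies on more than $[D-1]$ lines that are not good, and their directions span
$E$. By the Loomis--Whitney inequality, the number of such points is
\begin{equation}\label{poor}
O\big((n/Q)^{D/(D-1)}\big)=O\big(n(n/v)^{1/(D-1)}\big)=o(n).
\end{equation}
Call a point $p$ of $H$ {\it intact} if it is rich and its fair lines pass through a common point
$\sigma(p)$ of $\G$. In that case the fair lines through $\sigma(p)$ meet pairwise in $H$, by Claim
\ref{cl2}, and there are at least $q+2$ of them. So they are exactly the fair lines through $p$. In
particular $\sigma$ is injective.

\begin{claim}\label{cl3}
Only $o(n)$ points of $H$ are not intact.
\end{claim}

Fix a fair line $\ell$. Let each point $y$ of $\G$ on $\ell$ divide a unit weight equally among the other
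fair lines through $y$, if there are any. Each of these lines passes its share to the point where it
meets $\ell$ in $H$. The total weight is at most $Q$. If the fair lines through $y$ are concurrent in $H$,
then the whole unit goes to one point. Otherwise there are at most $q$ shares, each at least $1/q$.

A rich point of $\ell$ receives shares from at least $q+1$ lines. If it is intact, it receives $1$. If not,
it receives two whole units, or a whole unit and a share of at least $1/q$, or $q+1$ such shares. In each
case it receives at least $1+1/q$. So the number of rich points of $\ell$ that are not intact is at most
$q$ times the number of points of $\ell$ that are not rich. Summing over the fair lines and using
\eqref{poor} proves the claim.

Since $\G$ and $H$ have the same order, only $o(n)$ points of $\G$ lie outside the image of $\sigma$. Call a
line $c$ of $\G$ {\it covered} if at most $\eta Q$ of its points lie outside this image. All but $o(n/Q)$
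lines are covered.

\begin{claim}\label{cl4}
If $c$ is covered, then $X=\sigma^{-1}(c)$ is contained in a line of $H$.
\end{claim}

This is clear if $c$ is fair, so assume that it is not. Let $p\in X$, and let $\ell$ be a good line through
$p$. Then $L_{\ell c}=1$. By Claim \ref{cl2}, the line $c$ meets $(1-O(\eta))Q$ parallels of $\ell$ in $\G$.
Discard those that are not fair and those that meet $c$ outside the image of $\sigma$. Each of the remaining
$(1-O(\eta))Q$ parallels contains a point of $X$, and they are disjoint in $H$. So all but $O(\eta)Q$ points
of $X$ are coplanar with $\ell$.

This holds for each of the at least $q+2$ good lines through $p$. A point that is distinct from $p$ and not
adjacent to it is coplanar with at most $q+1$ lines through $p$. Hence every $p\in X$ is adjacent in $H$ to
all but $O(\eta)Q$ points of $X$. Any two points of $X$ thus have $(1-O(\eta))Q$ common neighbours in $X$. By
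Lemma \ref{lines} applied to $H$, they are adjacent, and their line contains more than $2Q/3$ points of $X$.
As $|X|\leq Q$, there is only one such line. This proves the claim.

Distinct covered lines give distinct lines of $H$ in Claim \ref{cl4}, because they share at most one point.
Extend this assignment to a bijection of lines. An intact point $p$ is now matched whenever all lines through
$\sigma(p)$ are covered. The number of other points is at most $o(n)+Q\cdot o(n/Q)=o(n)$.
\end{proof}

We can now answer Question \ref{q1} for large $e$.

\begin{theorem}\label{main}
For every prime power $q$ and every $D\geq 3$ there is an integer $e_0$ such that the bilinear forms graph
$H_q(D,e)$ is determined by its spectrum for all $e\geq e_0$.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of graphs $\G$ as in Section 2, none of them isomorphic to the corresponding
graph $H$. For each of them choose a bijection of lines with the least number $n$ of unmatched points. By
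Proposition \ref{almost}, $n=o(v)$. If $n>0$ for infinitely many terms, then Proposition \ref{correct}
contradicts minimality. So eventually all points are matched. A point is determined by the lines through it,
so the matching is a bijection between the points of $H$ and those of $\G$. It preserves incidence with lines,
and is therefore an isomorphism, a contradiction.
\end{proof}

The condition $D\geq 3$ cannot be dropped. For example, every Latin square of order $2^e$ gives a strongly
regular graph cospectral with $H_2(2,e)$, and for large $e$ these graphs fall into many isomorphism classes;
see \cite{GK}.

A graph with the Laplacian or signless Laplacian spectrum of a regular graph is regular of the same valency
\cite{vH03}. So Theorem \ref{main} has the following consequence.

\begin{corollary}
For $D\geq 3$ and $e\geq e_0(q,D)$, the graph $H_q(D,e)$ is determined by its Laplacian spectrum, and also by
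its signless Laplacian spectrum.
\end{corollary}

\end{document}
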